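# A short proof of the Koszul theorem for spaces of quadrics of codimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Alì classified the non-Koszul quadratic algebras $R$ with $\dim R_2=3$ over an algebraically closed field of characteristic different from 2. We give a short proof of the whole theorem, including the Artinian and three-variable cases. The new point is that, if $R$ has at least four variables and no linear socle, then some linear form $x$ satisfies $xR_1=R_2$ and has an annihilator generated by linear forms. One Koszul filtration then covers all such algebras.

## 1. Introduction

Throughout, $k$ is an algebraically closed field with $\operatorname{char}k\ne2$. Algebras are commutative and standard graded. An algebra is *quadratic* if it is defined by quadrics, and *Koszul* if $\operatorname{Tor}^R_i(k,k)$ is concentrated in degree $i$ for every $i$.

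The *linear socle* of $R$ is $\{v\in R_1: vR_1=0\}$. Let $R^\circ$ be the quotient of $R$ by its linear socle. Then $R^\circ$ has no linear socle and agrees with $R$ in degrees $\ge2$. One says that $R$ is a *trivial fiber extension* of $R^\circ$.

**Theorem A** (D'Alì [D, Theorem 3.1]). *Let $R$ be a quadratic algebra with $\dim R_2=3$. Then $R$ is Koszul if and only if $R^\circ$ is not isomorphic, as a graded algebra, to one of*

- (i) $k[x,y,z]/(y^2+xy,\ xy+z^2,\ xz)$,
- (ii) $k[x,y,z]/(y^2,\ xy+z^2,\ xz)$,
- (iii) $k[x,y,z]/(y^2,\ xy+yz+z^2,\ xz)$.

*If $\operatorname{char}k\neq3$, then* (ii) *and* (iii) *are isomorphic.*

### Previous proofs

Backelin and Fröberg [BF1] treated three variables using the classification of nets of conics. Conca [C2] treated the Artinian case, building on his analysis of $\dim R_2\le2$ in [C1]. D'Alì's proof takes these results as input. It settles the remaining algebras by a case analysis involving ten weight degenerations and thirteen explicit Koszul filtrations, checked with computer assistance.

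Ahangari Maleki and Şega [AS] gave a second approach, through Golod homomorphisms and DG algebras. They prove more: they allow characteristic 2, and they show that the Koszul algebras in question are absolutely Koszul. Their argument also requires a large number of cases, occupying some twenty pages.

### What is new

We replace the case analyses in four or more variables by the following statement, which to our knowledge is new.

**Theorem B.** *Let $R$ be a quadratic algebra with no linear socle, $\dim R_1\ge4$ and $\dim R_2=3$. Then there is $x\in R_1$ such that $xR_1=R_2$ and the ideal $(0:x)$ is generated by linear forms.*

Its proof, in Section 3, uses linear algebra and a dimension count. It needs no normal forms, Gröbner bases or machine computation, and it does not use the case $\dim R_2\le2$. Koszulness then follows from Lemma 1. Section 4 treats three variables directly, without the classification of nets of conics.

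We quote only the following general facts about Koszul algebras.

- **(F1)** $R$ is Koszul if and only if $R^\circ$ is [BF2, Theorem 4].
- **(F2)** Polynomial rings and their quotients by quadratic monomials are Koszul [Fr]. The quotient of a Koszul algebra by a nonzerodivisor of degree 2 is Koszul [BF2].
- **(F3)** If $R$ is Koszul with Hilbert series $H_R(t)$, then $1/H_R(-t)$ has nonnegative coefficients, because they are the Betti numbers of $k$.

## 2. Two elementary lemmas

The first lemma is an instance of the Koszul filtration method of Conca, Trung and Valla [CTV]. Linear forms with $xR_1=R_2$ are a familiar tool (see [C1] for the case $x^2=0$), and three of the thirteen filtrations in [D] are of the type used here.

**Lemma 1.** *Let $0\neq x\in R_1$. If $xR_1=R_2$ and $(0:x)$ is generated by linear forms, then $R$ is Koszul.*

*Proof.* Since $R_{\ge2}\subseteq(x)$, every proper homogeneous ideal containing $x$ is generated by linear forms. Let $\mathcal F$ be the set of ideals $J$ generated by linear forms such that $x\in J$ or $xJ=0$. It contains $0$ and $R_{\ge1}$.

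For each nonzero $J\in\mathcal F$ we find $J'\in\mathcal F$, generated by a hyperplane of $J_1$, with $(J':J)\in\mathcal F$. If $J=(x)$, take $J'=0$. Otherwise take any hyperplane, chosen to contain $x$ if $x\in J$. Then $xJ\subseteq J'$, so $(J':J)$ contains $x$ and lies in $\mathcal F$.

The exact sequence
$$0\to \bigl(R/(J':J)\bigr)(-1)\to R/J'\to R/J\to0$$
now shows, by induction on $i$ and then on $\dim J_1$, that $\operatorname{Tor}_i^R(R/J,k)$ is concentrated in degree $i$ for all $J\in\mathcal F$. Take $J=R_{\ge1}$. ∎

The second lemma is classical in the theory of spaces of matrices of bounded rank; see [Fl].

**Lemma 2.** *Let $M$ be a vector space of linear maps between two finite-dimensional $k$-vector spaces.*

- (a) *If $f\in M$ has the largest rank occurring in $M$, then $h(\ker f)\subseteq\operatorname{im}f$ for all $h\in M$.*
- (b) *If all members of $M$ have rank $\le1$, then the nonzero members all have the same image or all have the same kernel.*

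*Proof.* (a) Let $f(a_1),\dots,f(a_r)$ be a basis of $\operatorname{im}f$. Suppose that $f(a)=0$ and $h(a)\notin\operatorname{im}f$. The $r+1$ vectors $h(a)$, $(f+sh)(a_i)$ are independent for $s=0$, hence for some $s\ne0$. They then all lie in the image of $f+sh$, a contradiction.

(b) By (a), two nonzero members with different kernels have the same image. If such a pair exists, every nonzero member has a kernel different from that of one of the two, so it has that image too. ∎

## 3. Proof of Theorem B

Let $R$ be as in Theorem B. Put $V=R_1$, $W=R_2$ and $n=\dim V\geq 4$. For subspaces $A,B\subseteq V$, write $AB\subseteq W$ for the span of all products. The *rank* of $v\in V$ is $\dim vV$. Every nonzero $v$ has positive rank, since there is no linear socle.

**Lemma 3.** *If $U\subseteq V$ is a subspace with $\dim U\ge3$ and $U^2=W$, then $vU=W$ for some $v\in V$.*

*Proof.* Suppose that $\dim vU\le2$ for all $v\in V$. Since $\operatorname{char}k\ne2$, squares span $U^2$. Hence a general $a\in U$ has $a^2\ne0$ and maximizes $\dim aU$ among elements of $U$.

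The space $N=\{u\in U:au=0\}$ has codimension at most 2 in $U$ and does not contain $a$. So $N\ne0$, and $U=P+N$ with $P=\langle a,b\rangle$ for some $b\in U$. Lemma 2(a) gives $UN\subseteq aU=aP$, and therefore $W=U^2=P^2$. Thus $a^2,ab,b^2$ is a basis of $W$, and we regard $W$ as the space of binary quadrics in $a,b$. For every nonzero $p\in P$ we have $\dim pP=2$, so $pU=pP$.

Take $0\ne z\in N$. For every $s\in k$, the quadric $bz=(b+sa)z$ lies in $(b+sa)P$, so it is divisible by $b+sa$. Hence $bz=0$, and so $Pz=0$. Now apply Lemma 2(a) to the maps $U\to W$ given by the elements of $V$. It yields $Vz\subseteq pP$ for every nonzero $p\in P$. No nonzero binary quadric is divisible by every $p$, so $Vz=0$, a contradiction. ∎

By Lemma 3 with $U=V$, the open set
$$\Omega=\{w\in V: wV=W\}$$
is nonempty. For $w\in\Omega$, the space $K_w=\{v\in V:wv=0\}$ has dimension $n-3\ge1$. These spaces form a vector bundle
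$$Z=\{(w,v)\in\Omega\times V: wv=0\}$$
over $\Omega$, so $Z$ is irreducible of dimension $2n-3$.

Let $Y\subseteq V$ be the Zariski closure of $\bigcup_{w\in\Omega}K_w$. It is an irreducible cone, and the second projection $Z\to Y$ is dominant. Let $r\in\{1,2,3\}$ be the largest rank of an element of $Y$. This is also the rank of a general element of $Y$, so the general fiber of $Z\to Y$ has dimension at most $n-r$. Therefore
$$\dim Y\ge n-3+r. \tag{1}$$

**Fix $(x,y)\in Z$ with $y$ of rank $r$, and let $U$ be the linear span of $Y$.**

**Lemma 4.** $UV=yV$.

*Proof.* Since $y\in U$, it suffices to show that $\dim UV\le r$. For $r=3$ there is nothing to prove.

**The case $r=1$.** Suppose that $\dim UV\ge2$. The pairs $(u,u')\in Y\times Y$ for which $uV$ and $u'V$ are distinct lines then form a nonempty open subset, which is dense. For these pairs $uu'\in uV\cap u'V=0$. Hence $U^2=0$.

By (1), $\dim U\ge n-2>\dim K_x$, so $x\notin U$. The space $U+kx$ is annihilated by $y\neq 0$, so it is not all of $V$. Thus $\dim U=n-2$, and (1) gives $Y=U$.

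So $U$ is a vector space of maps $V\to W$ of rank at most 1, whose images span at least a plane. By Lemma 2(b), its nonzero members have a common kernel $H\ne V$. But every $w\in\Omega$ is annihilated by a nonzero element of $K_w\subseteq U$. Hence $H$ contains the dense set $\Omega$, a contradiction.

**The case $r=2$.** Here $Y\cap\Omega=\emptyset$. By (1), $Y$ is a hypersurface, defined by an irreducible form $g$.

*We claim that $g$ is linear.* Suppose that $\deg g\ge2$, and fix a basis of $W$. For any $v_1,v_2,v_3\in V$, the cubic form
$$\Delta(w)=\det(wv_1,wv_2,wv_3)$$
vanishes on $Y$. So $\Delta/g$ is a polynomial of degree at most 1.

If $v_1,v_2\in K_x$, then $\Delta$ vanishes to order at least 2 at $w=x$. Since $g(x)\ne0$, so does $\Delta/g$, and hence $\Delta=0$. As $v_3$ is arbitrary, $wv_1$ and $wv_2$ are dependent for all $w\in\Omega$, and therefore for all $w\in V$.

Thus the maps $K_x\to W$ given by the elements of $V$ have rank at most 1. The span of their images contains the plane $yV$. By Lemma 2(b), they all vanish on one hyperplane of $K_x$. That hyperplane lies in the linear socle, so it is zero. Hence $\dim K_x=1$ and $n=4$.

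Now let $e_1,\dots,e_4$ be a basis of $V$. By Cramer's rule, for $w\in\Omega$ the line $K_w$ is spanned by
$$\varphi(w)=\frac1{g(w)}\sum_{i=1}^4(-1)^i\det(we_j:j\ne i)\,e_i .$$
Each determinant is divisible by $g$, so $\varphi$ is constant or linear. In either case $Y$ is a linear subspace, contradicting $\deg g\ge2$. This proves the claim.

So $Y=U$ is a hyperplane. For $w\in\Omega$ we have $K_w\subseteq U$, whence $\dim wU=2$. For $w\notin\Omega$ we also have $wU\ne W$. Since $\dim U\ge3$, Lemma 3 gives $\dim U^2\le2$.

Finally, for $w\in\Omega$ we have $V=U+kw$, so $K_wV=K_wU\subseteq U^2$. The spaces $K_w$ span $U$, so $UV=U^2$, which has dimension at most 2. ∎

*Proof of Theorem B.* Consider the quadratic algebra $\bar R=R/(U)$. By (1) and Lemma 4,
$$\dim\bar R_1\le3-r=\dim\bar R_2 .$$
Since $x\bar R_1=\bar R_2$, equality holds. So, for $r=3,2,1$ respectively, $\bar R$ is
$$k,\qquad k[x],\qquad\text{or}\qquad k[x,t]/(q).$$
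In the last case $q$ is a quadric not divisible by $x$, again because $x\bar R_1=\bar R_2$. In all three cases, multiplication by $x$ is injective on $\bar R_{\ge1}$.

It follows that $(0:x)\subseteq(U)$. By Lemma 4, the ideals $(U)$ and $(y)$ agree in degrees $\ge2$. Since $y\in K_x$, the ideal $(0:x)$ is generated by its linear part $K_x$. ∎

## 4. Three variables

**Proposition 5.** *Let $S=k[x,y,z]$ and $R=S/I$, where $I$ is generated by three independent quadrics and $R$ has no linear socle. Then $R$ is Koszul or is isomorphic to one of* (i), (ii), (iii).

*Proof.* **Suppose first that two independent quadrics of $I$ have a common linear factor.** We may write $I=(z\ell_1,z\ell_2,q)$ with $\ell_1,\ell_2$ independent linear forms. Here $z\nmid q$, since otherwise $z$ would lie in the linear socle. Consider the exact sequence
$$0\to \bigl(S/(\ell_1,\ell_2)\bigr)(-1)\xrightarrow{\ z\ }S/(z\ell_1,z\ell_2)\to S/(z)\to0 .$$

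If $q\notin(\ell_1,\ell_2)$, then $q$ is a nonzerodivisor on both ends, hence on the middle ring. That ring is defined by monomials in suitable coordinates, so $R$ is Koszul by (F2).

If $q\in(\ell_1,\ell_2)$, reduce the sequence modulo $q$. It stays exact because $q$ is a nonzerodivisor on $S/(z)$:
$$0\to \bigl(S/(\ell_1,\ell_2)\bigr)(-1)\to R\to S/(z,q)\to0 .$$
A general linear form $\ell$ is a nonzerodivisor on both ends, hence on $R$. Then $\ell R_1=R_2$ by dimension, and $R$ is Koszul by Lemma 1.

**Suppose now that no two independent quadrics of $I$ have a common linear factor.** Call this assumption $(*)$. If $I$ has no zero in $\mathbb P^2$, its generators form a regular sequence, and $R$ is Koszul by (F2).

Otherwise, place a zero at $[1:0:0]$. Every quadric of $I$ then has the form $x\ell+f$ with $\ell,f\in k[y,z]$. The linear forms $\ell$ that occur span $\langle y,z\rangle$. Indeed, if they were all multiples of one form, say $z$, then $I_2\subseteq zS_1+ky^2$, and two independent quadrics of $I$ would be divisible by $z$. Therefore
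$$I=(q,\ xy+f_1,\ xz+f_2),\qquad q,f_1,f_2\in k[y,z]_2,\quad q\ne0 .$$
After a linear change of $y,z$, we may assume that $q=y^2$ or $q=yz$.

*Case $q=y^2$.* Modulo $y^2$, write $f_2=cyz+dz^2$. Taking $x+cy+dz$ as the new $x$ gives
$$I=(y^2,\ xy+ayz+bz^2,\ xz)$$
for some $a,b\in k$. By $(*)$ we have $b\ne0$, and rescaling $z$ makes $b=1$. If $a=0$, this is (ii). If $a\neq0$, the substitution $(x,y)\mapsto(ax,y/a)$ gives (iii).

*Case $q=yz$.* Modulo $yz$, write $f_1=ay^2+bz^2$ and $f_2=cy^2+dz^2$. Taking $x+ay+dz$ as the new $x$ gives $I=(yz,\ xy+bz^2,\ xz+cy^2)$. By $(*)$ we have $bc\ne0$. The substitution $(x,y)\mapsto(bx/\beta,\beta y)$ with $\beta^3=b/c$ gives
$$I'=(yz,\ xy+z^2,\ xz+y^2).$$

It remains to identify $S/I'$ with (i). Let $A=y^2+xy$, $B=xy+z^2$ and $C=xz$ be the relations of (i). The invertible substitution $(x,y,z)\mapsto(4x+2y,\ y+z,\ y-z)$ sends the generators of $I'$ to
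$$A-B,\qquad 3A+B+4C,\qquad 3A+B-4C,$$
and these span $\langle A,B,C\rangle$. ∎

**Proposition 6.** *The algebras* (i), (ii), (iii) *are not Koszul.*

*Proof.* We use the presentation $S/I'$ for (i). In each algebra, all cubic monomials other than $x^3$ vanish:

- In $S/I'$, the multiples of $yz$ vanish. Multiplying the other two relations by $y$ and by $z$ gives $xy^2=z^3=y^3=xz^2=0$. Multiplying them by $x$ then gives $x^2y=x^2z=0$.
- In (ii) and (iii), the multiples of $y^2$ and $xz$ vanish. Multiplying the middle relation by $x$, $y$, $z$ in turn gives $x^2y=yz^2=z^3=0$.

Each algebra also surjects onto $k[x]$. So its Hilbert function is $1,3,3,1,1,1,\dots$, and
$$\frac1{H_R(-t)}=\frac{1+t}{1-2t+2t^3}=1+3t+6t^2+10t^3+14t^4+16t^5+12t^6-4t^7+\cdots .$$
The negative coefficient rules out Koszulness by (F3). This numerical obstruction is also the one used in [AS]. ∎

## 5. Proof of Theorem A

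By (F1) we may assume that $R=R^\circ$. Put $n=\dim R_1$. Since $\dim R_2=3$, we have $n\ge2$.

- If $n=2$, then $R$ is a polynomial ring, hence Koszul.
- If $n=3$, apply Propositions 5 and 6.
- If $n\ge4$, then $R$ is Koszul by Theorem B and Lemma 1.

Finally, let $\operatorname{char}k\ne3$. As in [D], substitute $x\mapsto x-y/9-z/3$ and $z\mapsto z-y/3$. Modulo $y^2$, this sends $xy+yz+z^2$ to $xy+z^2$, and $xz$ to $xz-\tfrac13(xy+z^2)$. So it carries (iii) to (ii). ∎

**Remark 7.** The proof of Theorem B also gives the Hilbert function. We have $(U)_3=yW=yxV=0$, so $\dim R_i=\dim\bar R_i=3-r$ for all $i\ge3$. In particular, an Artinian algebra as in Theorem B has $R_3=0$, as Conca showed in [C2].

**Remark 8.** Theorem B fails in characteristic 2. In that characteristic, consider
$$R=k[a,b,c,z]/(a^2,b^2,c^2,az,bz,cz,z^2-ab).$$
It has Hilbert function $1,4,3,0$ and no linear socle. Every form $x$ of rank 3 is $u+sz$ with $0\ne u\in\langle a,b,c\rangle$ and $s\in k$. Then $(0:x)_1=ku$ and $\dim uR_1=2$, whereas $(0:x)_2=R_2$. For Koszulness in characteristic 2, see [AS].
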